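\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\had}{had}
\DeclareMathOperator{\sh}{sh}
\newcommand{\eps}{\varepsilon}

\title{Graphs Excluding a Planar Induced Minor\\ Have Treewidth Linear in Their Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hadwiger number of a graph is the size of its largest clique minor. We show that, for every planar graph $H$, a graph with Hadwiger number $t$ that excludes $H$ as an induced minor has treewidth $O_H(t)$. This proves a conjecture of Campbell, Davies, Distel, Frederickson, Gollin, Hendrey, Hickingbotham, Wiederrecht, Wood and Yepremyan, who gave the bound $O_H(t^9\operatorname{polylog} t)$. A bound of $O_H(t\log t)$ was known assuming the Gartland--Lokshtanov conjecture on dominated separators. On the way, we show that for every graph $H$, planar or not, an $H$-induced-minor-free graph with Hadwiger number $t$ has average degree $O_H(t)$. As a corollary, treewidth is linear in the Hadwiger number in every proper vertex-minor-closed class.
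\end{abstract}

\section{Introduction}

The \emph{Hadwiger number} $\had(G)$ of a graph $G$ is the largest $t$ such that $K_t$ is a minor of $G$. A large clique minor is the simplest certificate of large treewidth, since $\tw(G)\geq \had(G)-1$. It is not the only one: planar grids have unbounded treewidth and no $K_5$ minor. A hereditary class is \emph{$(\tw,\had)$-bounded} if the treewidth of its members is bounded by a function of their Hadwiger number, and \emph{linearly $(\tw,\had)$-bounded} if this function can be chosen linear.

Several geometric classes have the stronger property. Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW} established it for circle graphs. An, Oh and Xue~\cite{AOX} showed that an outerstring graph $G$ has a clique minor of size $\Omega(\tw(G))$, as the middle step of their proof that sparse outerstring graphs have logarithmic treewidth. Their argument depends on the cyclic order in which the strings reach the boundary of the disk.

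Campbell et al.~\cite{Campbell} studied the phenomenon in general. A graph $H$ is an \emph{induced minor} of $G$ if it arises from $G$ by vertex deletions and edge contractions. They showed that a hereditary class is $(\tw,\had)$-bounded exactly when it excludes some planar graph as an induced minor, and that Hadwiger number $t$ then implies treewidth $O(t^9\operatorname{polylog} t)$. Their proof first finds a grid minor of side length $\Theta(t)$. As they point out, this route cannot give a subquadratic bound, however far the Grid Minor Theorem is improved. Nevertheless, they conjectured that \emph{every $(\tw,\had)$-bounded hereditary class is linearly $(\tw,\had)$-bounded.}

\paragraph{Our results.}
We prove this conjecture. For every planar graph $H$, we show that an $H$-induced-minor-free graph $G$ has treewidth $O_H(\had(G))$ (Theorem~\ref{thm:main}). The bound is optimal up to the constant factor, which we do not try to estimate, and the grids show that $H$ has to be planar.

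One ingredient holds for every graph $H$: an $H$-induced-minor-free graph $G$ has average degree $O_H(\had(G))$ (Theorem~\ref{thm:density}). For unrestricted graphs with Hadwiger number $t$, the optimal bound is $\Theta(t\sqrt{\log t})$~\cite{Kostochka,Thomason}.

Our proof shares some features with that of An, Oh and Xue~\cite{AOX}, but applies to graphs with no geometric representation. They take a smallest hitting set of a bramble as a set of terminals and study extremal linkages starting from it. They also introduce the \emph{crossing-level}, which measures depth by counting strings, and they bound by sparsity how often the strings passing through concentric level curves can meet. We use the same terminals. We measure depth by counting connected sets whose neighborhoods are cheap to cut off, and our nested minimum separators resemble their concentric curves. Two further arguments are central to the proof. The first finds an induced minor in a dense graph by passing to the vertices that a small set hides behind its neighborhood (Lemma~\ref{lem:dense}). The second finds any planar induced minor in a sparse linkage that passes many connected sets in a fixed order (Lemma~\ref{lem:levels}).

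\paragraph{Related work.}
Campbell et al.~\cite{Campbell} verified their conjecture for outerstring graphs, for their analogues on surfaces, and for low-rank perturbations of circle graphs. The closest work is due to Dallard, Gollin and Munaro~\cite{DGM}. They verified it for even-hole-free graphs, and they proved the bound $O(t\log t)$ for classes with dominated balanced separators, with a linear bound if a biclique is also excluded as an induced minor. Gartland and Lokshtanov conjectured that such separators exist whenever a planar induced minor is excluded (see~\cite{DGM}). We do not assume this. Our result also removes the logarithmic factor from the bounds of~\cite{DGM} for excluded paths, cycles, fans and wheels, where the separators are known to exist. In a different direction, the treewidth of a graph excluding a planar induced minor is bounded in terms of its maximum degree~\cite{KorhonenGrid}, and even polynomially so~\cite{HIMiW}. Further techniques that we borrow are credited where they are used.

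\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and nonempty. For $A\subseteq V(G)$, let $N[A]$ be its closed neighborhood. A \emph{connected set} is a nonempty vertex set inducing a connected subgraph. We identify paths with their vertex sets, and vertices with singletons. Two sets \emph{touch} if they intersect or are joined by an edge, and they are \emph{anticomplete} otherwise. A \emph{linkage} is a set of vertex-disjoint paths, each with a designated first and last vertex (possibly equal). We write $F^{(1)}$ for the graph $F$ with every edge subdivided once.

\paragraph{Touching graphs.}
The \emph{touching graph} of an indexed family of connected sets has the indices as vertices, two being adjacent if their sets touch. A \emph{loose model} of $F$ in $G$ is a family of connected sets of $G$ whose touching graph is $F$. The sets may overlap. A loose model of $F$ in a touching graph of connected sets of $G$ gives one in $G$, by taking unions.

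\begin{lemma}\label{lem:loose}
If $G$ has a loose model of $F^{(1)}$, then every minor of $F$ is an induced minor of $G$.
\end{lemma}
\begin{proof}
The sets $U_v$ for $v\in V(F)$ are pairwise anticomplete, and so are the sets $U_e$ for $e\in E(F)$. For $e=uv$, replace $U_e$ by the interior of a shortest $U_u$--$U_v$ path in $G[U_u\cup U_e\cup U_v]$. The sets are now disjoint, so $F^{(1)}$ is an induced minor of $G$. Every minor of $F$ is an induced minor of $F^{(1)}$, because an edge can be removed by deleting its subdivision vertex.
\end{proof}

We use the following theorem of Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}. For every graph $F$ there is $\eps_0>0$ such that every graph with $n\geq 2$ vertices and no induced subdivision of $F$ has a vertex of degree at least $\eps_0 n$, or two anticomplete sets of size at least $\eps_0 n$ each.

\begin{lemma}\label{lem:pure}
For every graph $H$ there is $\sigma\in(0,1)$ with the following property. Let $\mathcal A$ and $\mathcal B$ be families of $n\geq 4$ connected sets each in an $H$-induced-minor-free graph. If at most $\sigma n^2$ pairs of these $2n$ sets touch, then some $\lceil\sigma n\rceil$ members of $\mathcal A$ are all anticomplete to some $\lceil\sigma n\rceil$ members of $\mathcal B$.
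\end{lemma}
\begin{proof}
Take $\eps_0\leq 1$ for $F=H^{(1)}$, and let $\sigma=\eps_0/40$. Choose a maximal matching of touching pairs $(A_i,B_i)\in\mathcal A\times\mathcal B$. If it has at most $n/2$ pairs, the unmatched sets suffice. Otherwise, consider the touching graph of the connected sets $A_i\cup B_i$. It has at most $\sigma n^2$ edges, and by Lemma~\ref{lem:loose} it has no induced subdivision of $H^{(1)}$. Deleting the vertices of degree greater than $8\sigma n$ leaves more than $n/4$ vertices. The theorem above gives anticomplete index sets $I,J$ of size at least $\eps_0 n/4$. Take the sets $A_i$ with $i\in I$ and $B_j$ with $j\in J$.
\end{proof}

\paragraph{Brambles and ranks.}
A \emph{bramble} is a family of pairwise touching connected sets. Its \emph{order} is the least size of a set meeting all its members. We work with treewidth only through the fact that the largest order of a bramble of $G$ is $\tw(G)+1$~\cite{ST}.

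Fix a bramble of order $w=\tw(G)+1$. If $|X|<w$, the members avoiding $X$ lie in a single component of $G-X$, whose vertex set we call $\beta(X)$. If $|X|\geq w$, let $\beta(X)=\emptyset$. Note that $X\subseteq X'$ implies $\beta(X')\subseteq\beta(X)$. The \emph{rank} of $A\subseteq V(G)$ is
\[
\rho(A)=\min\{|X| : A\cap\beta(X)=\emptyset\},
\]
and a set $X$ attaining the minimum is a \emph{witness} for $A$. For $|X|<w$, let $W_X$ be a smallest set meeting all members that avoid $X$. The $w$ vertices of $W=W_\emptyset$ are the \emph{terminals}.

\begin{lemma}\label{lem:rank}
The rank is monotone and subadditive, and the following statements hold.
\begin{itemize}\setlength\itemsep{-0.1em}
\item[(a)] If $\rho(A),\rho(B)\geq p+|X|$, then $G-X$ has at least $p$ disjoint $A$--$B$ paths.
\item[(b)] If $|X|+|Y|<w$, then $W_X$ meets $\beta(X\cup Y)$ and has at most $|Y|$ vertices outside it. In particular, $W_X\subseteq\beta(X)$, and $\rho(A)\geq|A\cap W|$ for every $A$.
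\item[(c)] If $|X|+\rho(A)<w$, then $A$ meets at most $2\rho(A)$ paths of any linkage ending in $W_X$.
\end{itemize}
\end{lemma}
\begin{proof}
Monotonicity is clear, and subadditivity follows by taking the union of two witnesses. For (a), if $|Y|<p$, then the connected set $\beta(X\cup Y)$ meets both $A$ and $B$, so Menger's theorem applies. For (b), some member of the bramble avoids $X\cup Y$, and $W_X$ meets it. Moreover, $Y\cup(W_X\cap\beta(X\cup Y))$ meets every member avoiding $X$, so it is at least as large as $W_X$. For (c), let $Y$ be a witness for $A$. By (b), all but at most $2|Y|$ paths avoid $Y$ and end in $\beta(Y)$. These paths lie in $\beta(Y)$ and miss $A$.
\end{proof}

\section{Linear Upper Bound on the Treewidth}\label{sec:upper}

In this section, we show that $\tw(G)=O_H(\had(G))$ whenever $G$ excludes a planar graph $H$ as an induced minor. There are four steps. First, we show that the average degree of $G$, and hence of its induced minors, is $O_H(\had(G))$. Second, we find $\Omega_H(w)$ disjoint connected sets whose neighborhoods have rank $\Omega_H(w)$. Neither step needs $H$ to be planar. We then suppose that $\had(G)=o(w)$. The third step shows that $|V(H)|$ anticomplete connected sets cannot be pairwise joined by large linkages, each avoiding the neighborhoods of the remaining sets. The fourth step places the sets from the second step between concentric separators, and thereby builds this forbidden configuration.

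\subsection{Step 1. Linear Bound on the Average Degree}

We begin with graphs that are almost complete. For $K\subseteq V(G)$, write $R(K)=V(G)\setminus N[K]$.

\begin{definition}
A vertex $y\in R(K)$ is \emph{central} for $K$ if more than half of the vertices of $R(K)$ are within distance three of $y$ in $G[R(K)]$. The \emph{shadow} $\sh(K)$ is the set of vertices of $G$ that touch no central vertex.
\end{definition}

Note that $K\subseteq\sh(K)$, and that any two central vertices are within distance six in $G[R(K)]$. Thus any few vertices outside the shadow can be joined by a small connected set anticomplete to $K$. This lets us add a vertex to a model, provided that the sets of the model are too large to fit in a shadow. We obtain such a model by assembling its sets from the largest shadows.

\begin{lemma}\label{lem:dense}
For every graph $F$ there are $\gamma\in(0,1]$ and an integer $s$ with the following property. Let $G$ be a graph with $n$ vertices, minimum degree at least $(1-\gamma)n$, and $\had(G)\leq\gamma n$. Then $G$ has a loose model of $F$ whose sets have size at most $s$.
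\end{lemma}
\begin{proof}
We use induction on $f=|V(F)|$. The case $f=1$ is trivial. Otherwise, fix $v\in V(F)$, let $\gamma',s'$ be the constants for $F-v$, and put
\[
k=(8s'f)^2,\qquad \gamma=\frac{\gamma'}{4096k},\qquad s=k+6f,\qquad m=\Big\lfloor\frac{n}{32k}\Big\rfloor .
\]
Since $\gamma n\geq\had(G)\geq1$, we have $m\geq n/(64k)$.

\smallskip\noindent\emph{Choosing weights.}
A \emph{packing} is a family of $4m$ disjoint nonempty sets, each of size at most $k$. For a weight function $\mu\colon V(G)\to(0,1]$, extended additively to sets, let
\[
\Phi(\mu)=\max_{\text{packings }\mathcal K}\ \frac1{4m}\sum_{K\in\mathcal K}\ln\mu(\sh(K))\;-\;\frac2n\sum_{x\in V(G)}\ln\mu(x).
\]
The packing formed by the $4m$ heaviest singletons shows that $\Phi(\mu)\geq-\frac1n\sum_x\ln\mu(x)$. Hence the continuous function $\Phi$ tends to infinity when some weight tends to zero, and it has a minimizer $\mu$. Call a packing \emph{optimal} if it attains the maximum for this $\mu$. Let $\theta>0$ be the least value of $\mu(\sh(K))$ over all members $K$ of all optimal packings, and let $Z$ be the union of an optimal packing in which this value occurs. Then $|Z|\leq 4mk\leq n/8$. Exchanging one member of that packing shows that
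\begin{equation}\label{eq:shadow}
\mu(\sh(K))\leq\theta\quad\text{for every nonempty }K\subseteq V(G)\setminus Z\text{ with }|K|\leq k.
\end{equation}
Now multiply the weights on $Z$ by $e^{-\tau}$, where $\tau\geq0$. The right derivative of $\Phi$ at $\tau=0$ is nonnegative. There are finitely many packings, so some optimal packing $\mathcal K$ satisfies
\[
\frac1{4m}\sum_{K\in\mathcal K}\frac{\mu(\sh(K)\cap Z)}{\mu(\sh(K))}\leq\frac{2|Z|}{n}\leq\frac14 .
\]
Therefore $2m$ members $K$ of $\mathcal K$ have $\mu(\sh(K)\setminus Z)\geq\mu(\sh(K))/2\geq\theta/2$. Name them $K_1,\dots,K_m$ and $K_1',\dots,K_m'$ so that $|R(K_j')|\leq|R(K_i)|$ for all $i,j$. Let $Y_i=\sh(K_i)\setminus Z$.

\smallskip\noindent\emph{Turning shadows into stars.}
Choose distinct vertices $g_1,\dots,g_m$ outside $Z$ and outside these $2m$ sets such that $N(g_i)$ contains $K_i\cup K_i'$, at least half of the weight of $Y_i$, and at least two thirds of $R(K_i')$. By the degree condition and averaging, the three requirements exclude at most $2k\gamma n$, $2\gamma n$ and $3\gamma n$ vertices. Since $7mk+(2k+5)\gamma n<n$, a greedy choice succeeds. Define
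\[
D_i=K_i\cup K_i'\cup\{g_i\},\qquad B_i=\{g_i\}\cup(Y_i\cap N(g_i)).
\]
The sets $D_i$ are connected and disjoint. We call $B_i$ a \emph{star} with \emph{center} $g_i$. It avoids $Z$ and has weight at least $\theta/4$.

We claim that if $D_i$ and $D_j$ are anticomplete, then so are $B_i$ and $B_j$. Indeed, $D_j\subseteq R(K_i)$, and $|R(D_j)|\leq|R(K_j')|/3\leq|R(K_i)|/3$. So more than half of $R(K_i)$ is within distance two of $g_j$ in $G[R(K_i)]$, and every vertex of $N[g_j]\cap R(K_i)$ is central for $K_i$. In particular, all vertices of $D_j$ are central for $K_i$, which makes $B_i$ anticomplete to $D_j$. By symmetry, $B_j$ is anticomplete to $D_i$. But then $B_j\subseteq N[g_j]\cap R(K_i)$ consists of central vertices for $K_i$. Thus $B_j$ is anticomplete to $Y_i$ as well as to $g_i$, proving the claim.

It follows that the touching graph of the stars is a minor of $G$. In particular, every vertex lies in at most $\gamma n$ stars.

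\smallskip\noindent\emph{Grouping the stars.}
A \emph{group} consists of at most eight stars with pairwise adjacent centers whose union has weight greater than $\theta$. Any $m/2$ or more stars contain a group. To see this, start with one star, and let $U$ be the union of the at most seven stars chosen so far. If $\mu(U)\leq\theta$, then $\sum_i\mu(B_i\cap U)\leq\gamma n\theta$, so at most $8\gamma n$ stars share weight more than $\theta/8$ with $U$. At most $7\gamma n$ stars have a center that is not adjacent to all chosen centers. As $15\gamma n<m/2$, we can add a star and gain weight at least $\theta/8$. The weight exceeds $\theta$ after at most seven additions.

We therefore find at least $m/16\geq n/(1024k)$ groups, no two using the same star. Let $\Gamma$ be the touching graph of their unions. It is a minor of the touching graph of the stars, and hence of $G$. Looking at one center per group, we see that $\Gamma$ has minimum degree at least $|V(\Gamma)|-\gamma n$. Since $\gamma n\leq\gamma'|V(\Gamma)|$, the induction hypothesis applies to $\Gamma$. It gives a loose model $(U_u)_{u\in V(F-v)}$ in $G$, where each $U_u$ is the union of at most $s'$ groups. In particular, $\mu(U_u)>\theta$.

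\smallskip\noindent\emph{Adding the vertex $v$.}
The model uses at most $8s'f$ stars. Trim them, keeping their centers and, for each touching pair of stars, one vertex in each that certifies the touching. This gives a loose model $(U_u')$ of $F-v$ with $U_u'\subseteq U_u\subseteq N[U_u']$. Its union $K$ has size at most $k$ and avoids $Z$. By~\eqref{eq:shadow}, every $U_u$ has a vertex $x_u\notin\sh(K)$, which touches a vertex $y_u$ that is central for $K$.

Fix a central vertex $y$. Let $U_v'$ consist of $y$ and, for each neighbor $u$ of $v$, a $y$--$y_u$ path in $G[R(K)]$ with at most six edges. This set is anticomplete to $K$. Finally, add $x_u$ to $U_u'$ for each neighbor $u$ of $v$. The enlarged set is connected, touches $U_v'$, and still lies in $U_u$. We have obtained the required loose model of $F$.
\end{proof}

The general case reduces to Lemma~\ref{lem:dense} by Mader's contraction argument~\cite{Mader} and dependent random choice (see~\cite{FS}).

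\begin{theorem}\label{thm:density}
For every graph $H$ there is a constant $c$ such that every $H$-induced-minor-free graph $G$ has at most $c\cdot\had(G)\cdot|V(G)|$ edges.
\end{theorem}
\begin{proof}
Let $G'$ be an induced minor of $G$ maximizing $d=|E(G')|/|V(G')|$. We show that $d=O_H(\had(G))$, and may assume $d\geq3$. By maximality, $G'$ has no isolated vertex, and each of its edges lies in at least $d-1$ triangles. The neighbors of a vertex of minimum degree therefore induce a graph $G''$ with $n$ vertices, where $d\leq n\leq2d$, and with minimum degree at least $d-1\geq n/3$. We work in $G''$.

Take $\gamma$ from Lemma~\ref{lem:dense} for $F=H^{(1)}$. Choose $\xi\in(0,1)$ and an integer $q$ with $9\xi+(1-\xi)^q\leq\gamma/16$. Call an ordered pair of vertices \emph{poor} if it has fewer than $\xi n$ common neighbors. By double counting, some neighborhood $N(z)$ contains at most $\xi n^2\leq9\xi|N(z)|^2$ poor pairs. Form a random connected set from a uniform vertex of $N(z)$ and $q$ independent uniform neighbors of that vertex. Two independent such sets are anticomplete with probability at most $9\xi+(1-\xi)^q$, and they intersect with probability at most $3(q+1)^2/n$.

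Sample $m=\lfloor n/(12(q+1)^2)\rfloor$ sets independently. Discard a set if it intersects another one, or if it is anticomplete to more than $\gamma m/4$ others. Each event has probability at most $1/4$, so in some outcome $m'\geq m/2$ sets remain. Suppose that $\gamma m'\geq2\had(G)$. Contracting the remaining sets gives an induced minor of $G$ with $m'$ vertices and minimum degree at least $m'-1-\gamma m'/2\geq(1-\gamma)m'$. By Lemmas~\ref{lem:dense} and~\ref{lem:loose}, it has $H$ as an induced minor, a contradiction. Thus $m<4\had(G)/\gamma$, and $d\leq n=O_H(\had(G))$.
\end{proof}

\subsection{Step 2. Existence of Many Disjoint Heavy Sets}

From now on, $H$ is planar and $G$ is $H$-induced-minor-free. We may assume that $H$ is connected and has vertex set $\{1,\dots,h\}$ with $h\geq2$, since every planar graph is an induced subgraph of such a planar graph. Put
\[
r=|V(H^{(1)})|,\qquad \delta=\frac1{100r^2},\qquad \kappa=\frac{\delta^2}{36r}.
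\]
A connected set $S$ is \emph{heavy} if $\rho(N[S])\geq\kappa w$. To find many disjoint heavy sets, we use the following analogue of the crossing-level.

\begin{definition}
Suppose that some connected sets are declared \emph{cheap}, and that connected subsets of cheap sets are cheap. The \emph{level} of a vertex $v$ over a set $S$ is the least $k\geq1$ for which there are cheap sets $C_1,\dots,C_k$ such that $v\in C_1$, consecutive sets touch, and $C_k$ meets $S$. It is infinite if there is no such $k$. Let $B(S,k)$ be the set of vertices of level at most $k$ over $S$.
\end{definition}

The next lemma is a version, for levels and ranks, of an argument of Chudnovsky et al.~\cite{CSSS} and its metric form due to Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW}.

\begin{lemma}\label{lem:hub}
Suppose that every linkage of at least $\delta w$ paths ending in $W$ contains a cheap path. Then there is a vertex $x$ such that fewer than $\delta w$ terminals lie outside $B(x,9)$.
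\end{lemma}
\begin{proof}
If $\rho(A)\geq\delta w$, then fewer than $\delta w$ terminals lie outside $B(A,1)$. Otherwise, Lemma~\ref{lem:rank} would give at least $\delta w$ disjoint paths from $A$ to those terminals, none of them cheap. Likewise, the set of vertices that are not cheap has rank less than $\delta w$. By the first observation, we are done unless $\rho(B(x,8))<\delta w$ for every vertex $x$, so assume this.

We construct connected sets $S_1,\dots,S_h$ of cheap vertices such that $S_i$ avoids $B(S_j,3)$ for $j<i$, and
\[
\delta w\leq\rho(B(S_i,3))<2\delta w.
\]
Given the earlier sets, the union of the sets $B(S_j,3)$ and the non-cheap vertices has a witness $X$ of size less than $2h\delta w$. The connected set $\beta(X)$ consists of cheap vertices and contains at least $w-|X|\geq\delta w$ terminals. So there is a minimal connected set $S_i\subseteq\beta(X)$ satisfying the lower bound. Removing a suitable vertex leaves $S_i$ connected or empty, so the upper bound follows from subadditivity. By reversing sequences of cheap sets, we see that $S_i\cap B(S_j,3)=\emptyset$ for all $i\neq j$. In particular, the sets $S_i$ are pairwise anticomplete.

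All but at most $3h\delta w$ terminals have level exactly four over every $S_i$. Since $(3h+|E(H)|)\delta<1$, we can greedily choose such terminals $u_e$, for $e\in E(H)$, with $u_e\notin B(u_{e'},8)$ whenever $e\neq e'$. For each end $i$ of $e$, take a sequence $C_1,\dots,C_4$ leading from $u_e$ to $S_i$. Let $U_e$ be the union of the two sequences. The sets $U_e$ are connected and pairwise anticomplete. Suppose that a set $C_a$ of the sequence leading to $S_i$ touches a vertex $z\in S_j$ with $j\neq i$. If $a\leq2$, then $u_e\in B(S_j,3)$, and if $a\geq3$, then $z\in B(S_i,3)$. Both are impossible. Hence the sets $S_i$ and $U_e$ form a loose model of $H^{(1)}$, contradicting Lemma~\ref{lem:loose}.
\end{proof}

We apply this lemma repeatedly, and then place the edges of $H^{(1)}$ at random terminals. The last idea follows the random embeddings of Korhonen and Lokshtanov~\cite{KL}.

\begin{lemma}\label{lem:heavy}
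The graph $G$ has at least $\kappa w$ disjoint heavy sets.
\end{lemma}
\begin{proof}
Suppose not. For $i=1,\dots,r$, we find a vertex $x_i$ and, for all but at most $\delta w$ terminals $u$, a connected set $L_i(u)$ containing $x_i$ and $u$, called a \emph{leg}. In round $i$, a connected set is cheap if it is not heavy and, for each $j<i$, it touches $L_j(u)$ for at most $\delta w$ terminals $u$. Each leg of round $i$ will be a union of at most nine cheap sets.

Lemma~\ref{lem:hub} provides these legs once we check its hypothesis. Consider a linkage of at least $\delta w$ paths ending in $W$. Fewer than $\kappa w\leq\delta w/2$ of them are heavy. The closed neighborhood of an earlier leg has rank at most $9\kappa w$, so the leg touches at most $18\kappa w$ paths by Lemma~\ref{lem:rank}(c). Hence, for each $j<i$, at most $18\kappa w/\delta=\delta w/(2r)$ paths touch $L_j(u)$ for more than $\delta w$ terminals $u$. Some path is therefore cheap.

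Number the vertices of $H^{(1)}$ by $1,\dots,r$, and choose independent uniform terminals $u_e$ for $e\in E(H^{(1)})$. There are at most $4r$ incidences $(i,e)$ with $i\in e$. For each, $L_i(u_e)$ is undefined with probability at most $\delta$. For incidences $(i,e)$ and $(j,e')$ with $j<i$ and $e\neq e'$, the legs $L_i(u_e)$ and $L_j(u_{e'})$ exist and touch with probability at most $9\delta$. Since $4r\delta+72r^2\delta<1$, some outcome avoids all these events. Let $U_i=\bigcup_{e\ni i}L_i(u_e)$, which is connected through $x_i$. Then $U_i$ and $U_j$ share a terminal if $ij$ is an edge, and they are anticomplete otherwise. This is a loose model of $H^{(1)}$, a contradiction.
\end{proof}

\subsection{Step 3. Induced Minors from Large Linkages}

We say that a path \emph{respects} a sequence $S_1,\dots,S_M$ if, whenever $i<j$, each of its vertices in $N[S_i]$ comes strictly before each of its vertices in $N[S_j]$. The following lemma is the only place where the planarity of $H$ is used.

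\begin{lemma}\label{lem:levels}
For every $\eps\in(0,1)$ there are an integer $M$ and $\eta\in(0,\eps)$, depending only on $\eps$ and $H$, such that no $H$-induced-minor-free graph has a linkage $\mathcal P$ of $p\geq1$ induced paths and pairwise anticomplete connected sets $S_1,\dots,S_M$ satisfying the following.
\begin{itemize}\setlength\itemsep{-0.1em}
\item[(i)] At most $\eta p^2$ pairs of paths touch.
\item[(ii)] Every vertex of $S_1\cup\dots\cup S_M$ touches at most $\eta p$ paths.
\item[(iii)] Every set $S_i$ touches at least $\eps p$ paths.
\item[(iv)] All but at most $\eta p$ paths respect $S_1,\dots,S_M$.
\end{itemize}
\end{lemma}
\begin{proof}
By the Grid Minor Theorem~\cite{RS}, there is $m\geq2$ such that every graph of treewidth at least $m-1$ has $H$ as a minor. Put $k=\lceil4m/\eps\rceil$, $M=\lceil4mk2^{k^2}/\eps\rceil$ and $\eta=\eps/(10Mk^3)$. Suppose that the linkage and the sets exist. By (ii) and (iii), $\eta p\geq1$.

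\smallskip\noindent\emph{Sampling paths.}
For each $i$, fix a walk in $G[S_i]$ visiting all of $S_i$. For a path $P$ touching $S_i$, let $f_i(P)$ be the first time at which the walk touches $P$. If $f_i(P')<f_i(P)$, let $g_i(P,P')$ be the last time before $f_i(P)$ at which it touches $P'$. Sample $P_1,\dots,P_k$ from $\mathcal P$ uniformly and independently. Call the sample \emph{good} if its paths are pairwise anticomplete and respect $S_1,\dots,S_M$, and if the following holds for all $i$ and all distinct $a,b,c$, whenever the times are defined:
\begin{quote}
the $i$th walk does not touch $P_b$ at time $f_i(P_a)$, and does not touch $P_c$ at time $g_i(P_a,P_b)$.
\end{quote}
In each of these requirements the vertex of the walk is independent of the tested path, so by (ii) the requirement fails with probability at most $\eta$. Together with (i) and (iv), the sample is not good with probability at most $k\eta+\binom k2(2\eta+1/p)+2Mk^3\eta\leq\eps/2$.

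Let $I_i=\{a: P_a\text{ touches }S_i\}$. By (iii), the expectation of $\sum_i|I_i|$ is at least $\eps kM$, so some good sample has $\sum_i|I_i|\geq\eps kM/2$. Fix it. At least $\eps M/4$ indices $i$ have $|I_i|\geq\eps k/4\geq m$.

For such an $i$, the times $f_i(P_a)$ with $a\in I_i$ are distinct. For each $a\in I_i$ other than the earliest, choose an earlier $b\in I_i$ maximizing $g_i(P_a,P_b)$. The part of the walk from time $g_i(P_a,P_b)$ to time $f_i(P_a)$ touches $P_a$ and $P_b$. It touches no other sampled path, by goodness at its two ends and by the choice of $b$ in between. We call it the \emph{bridge} for $ab$ in $S_i$. The pairs $ab$ form a tree on $I_i$. There are at most $2^{k^2}$ possible trees, so one tree $T$ with at least $m$ vertices occurs for at least $mk$ indices.

\smallskip\noindent\emph{Building the model.}
Let $F$ be the Cartesian product of $T$ and the path on $\{1,\dots,m\}$. The unions of one copy of $T$ and one copy of the path form a bramble of order at least $m$. Thus $F$ has $H$ as a minor, and by Lemma~\ref{lem:loose} it suffices to find a loose model of $F^{(1)}$.

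Divide $m|V(T)|$ of the indices with tree $T$ into $m$ consecutive blocks of size $|V(T)|$. In each block, assign the first $|V(T)|-1$ indices bijectively to the edges of $T$, and leave the last one unassigned. Represent the vertex $(a,s)$ of $F$ by the shortest subpath of $P_a$ containing $P_a\cap N[S_i]$ for all assigned indices $i$ in block $s$. Represent the edge $(a,s)(a,s+1)$ by the part of $P_a$ strictly between the two corresponding subpaths. It is nonempty, because $P_a$ respects the sequence and touches the unassigned set of block $s$. Represent the edge $(a,s)(b,s)$ by the bridge for $ab$ in the set of block $s$ assigned to $ab$.

The sampled paths are induced and pairwise anticomplete, so two of the subpaths touch only if they are consecutive on one path. The bridges lie in distinct sets $S_i$, so they are pairwise anticomplete. Among the subpaths, the bridge for $(a,s)(b,s)$ touches exactly those representing $(a,s)$ and $(b,s)$. This is the desired loose model.
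\end{proof}

\paragraph{The standing assumption.}
Suppose, for a contradiction, that $\tw(G)/\had(G)$ is unbounded over $H$-induced-minor-free graphs. For the rest of this section, $G$ ranges over a sequence of such graphs with $\had(G)=o(w)$. In particular, $w\to\infty$. Asymptotic notation refers to this sequence, constants do not depend on the member of the sequence, and statements are claimed for all sufficiently late members. They apply equally to any subsequence. By contracting sets and applying Theorem~\ref{thm:density}, we get the following property of $G$ and of all its induced minors:
\begin{equation}\label{eq:sparse}
\text{among any $n$ disjoint connected sets, at most $o(w)\cdot n$ pairs touch.}
\end{equation}

We first reroute a linkage so that it rarely touches a given family. Slicing a minimal linkage by minimum separators is a technique from proofs of the Grid Minor Theorem~\cite{RST,DJGT,CT}.

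\begin{lemma}\label{lem:reroute}
For every $\eps\in(0,1)$ there is $L$, depending only on $\eps$ and $H$, with the following property. Let $\mathcal P$ be a linkage of $p=\Theta(w)$ paths in $G$, and let $\mathcal Q$ be a family of disjoint connected sets. Then there is a linkage $\mathcal P'$ in $G[\bigcup\mathcal P\cup\bigcup\mathcal Q]$, with the same set of first vertices and the same set of last vertices as $\mathcal P$, such that at most $Lp$ members of $\mathcal Q$ touch more than $\eps p$ paths of $\mathcal P'$.
\end{lemma}
\begin{proof}
Take $M,\eta$ from Lemma~\ref{lem:levels}, and let $L=3M+2$. Let $A$ and $B$ be the sets of first and last vertices. Start with $G[\bigcup\mathcal P\cup\bigcup\mathcal Q]$. As long as $p$ disjoint $A$--$B$ paths survive, delete a vertex outside $\bigcup\mathcal Q$ or contract an edge inside a member of $\mathcal Q$. A contracted vertex belongs to $A$ or $B$ if one of its constituents does. Let $G^*$ be the final graph, and keep the names $A,B,\mathcal Q$ for the images. Let $\mathcal P^*$ be a linkage of $p$ induced paths from $A$ to $B$ in $G^*$. It lifts to a linkage $\mathcal P'$ in $G$, and a lifted path touches a member of $\mathcal Q$ only if their images touch.

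So suppose that more than $Lp$ members touch more than $\eps p$ paths of $\mathcal P^*$. Call a vertex of $G^*$ \emph{popular} if it touches more than $\eta p$ paths, and let $z$ be the number of popular vertices. Select each path independently with probability $1/2$, and select the popular vertices that lie on no selected path. The selected objects are disjoint, and the expected number of touching pairs is at least $z(\eta p-1)/4$. By~\eqref{eq:sparse}, this is at most $o(w)(z+p)$, so $z=o(w)$. Thus there are members $Q_0,\dots,Q_{3Mp}$ that touch more than $\eps p$ paths and contain no popular vertex. Since $\eta<\eps$, none is a singleton.

Let $G^\circ=G^*[\bigcup\mathcal P^*]$. A set with exactly one vertex from each path splits the rest of $G^\circ$ into the vertices \emph{before} it and those \emph{after} it. Call it a \emph{cut} if no edge joins these two parts. Contracting any edge inside $Q_s$ would create an $A$--$B$ separator of size less than $p$, necessarily containing the new vertex. Thus both ends of the edge lie in an $A$--$B$ separator of $G^*$ of size $p$, which is a cut. Hence $Q_s\subseteq V(G^\circ)$, and every vertex of $Q_s$ lies in a cut.

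Order the cuts by their positions on the paths. The pathwise minimum $\wedge$ and maximum $\vee$ of two cuts are cuts, directly from the definition. Fix a maximal chain of cuts, which runs from $A$ to $B$. It covers every vertex $x$ of every cut $X$. Otherwise $x$ would lie strictly between consecutive cuts $X'<X''$ of the chain, and $(X\vee X')\wedge X''$ would extend the chain. For each $Q_s$, choose a cut of the chain meeting it, and renumber so that these cuts are nondecreasing in $s$. Let $Y_l$ be the cut chosen for $Q_{3lp}$, and let $Y=Y_0\cup\dots\cup Y_M$.

For $1\leq l\leq M$, at least $p$ of the sets $Q_s$ with $3(l-1)p<s\leq3lp$ avoid $Y_{l-1}\cup Y_l$. Being connected, they lie entirely after $Y_{l-1}$ and before $Y_l$, so they avoid $Y$. By~\eqref{eq:sparse}, one of them, $S_l$, has $o(w)$ neighbors in $Y$. The sets $S_1,\dots,S_M$ are separated by cuts, so they are pairwise anticomplete. Every path containing none of these $o(w)$ neighbors respects $S_1,\dots,S_M$. Finally, only $o(w^2)$ pairs of paths touch, by~\eqref{eq:sparse}. This contradicts Lemma~\ref{lem:levels} in the induced minor $G^\circ$.
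\end{proof}

\begin{lemma}\label{lem:link}
There are no pairwise anticomplete connected sets $S_1,\dots,S_h$ in $G$ such that, for all $i\neq j$, there are $\Omega(w)$ disjoint $N[S_i]$--$N[S_j]$ paths avoiding $N[S_l]$ for every $l\notin\{i,j\}$.
\end{lemma}
\begin{proof}
Suppose that they exist, and let $D=\bigcup_lN[S_l]$. A \emph{link} for an edge $ij$ of $H$, with $i<j$, is a path from $N[S_i]$ to $N[S_j]$ that avoids the other sets $N[S_l]$ and has no internal vertex in $D$. Each edge has $\Omega(w)$ disjoint links. List the edges as $e_1,e_2,\dots$. We show by induction on $a$ that there are linkages $\mathcal Q_1,\dots,\mathcal Q_a$ of a common size $q=\Theta(w)$, where $\mathcal Q_b$ consists of links for $e_b$, and where links from different linkages are anticomplete. At the end, the sets $S_i$ and one link for each edge form a loose model of $H^{(1)}$, a contradiction.

The case $a=1$ is clear. Given $\mathcal Q_1,\dots,\mathcal Q_a$, take $\sigma$ from Lemma~\ref{lem:pure}, let $\eps=\sigma^{2a}/(a+3)$, and take $L$ from Lemma~\ref{lem:reroute}. Choose $p=\Theta(w)$ disjoint links for $e_{a+1}$, with $(L+2)p\leq\eps q$. Apply Lemma~\ref{lem:reroute} to them and to the family of nonempty interiors of the earlier links. These interiors avoid $D$, and the first and last vertices are preserved. So the resulting linkage $\mathcal P'$ again consists of links for $e_{a+1}$.

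We count the touching pairs formed by a path of $\mathcal P'$ and an earlier link. The interiors of the earlier links account for at most $Lp^2+\eps p\cdot aq$ pairs. Their ends lie in $D$, so at most $2p$ ends lie on $\mathcal P'$, accounting for at most $2p^2$ pairs. The other ends account for $o(w^2)$ pairs by~\eqref{eq:sparse}. The total is at most $(a+2)\eps pq$. In each $\mathcal Q_b$, keep only the $p$ links that touch the fewest paths of $\mathcal P'$. The count drops to at most $(a+2)\eps p^2$. Including the pairs within each linkage, at most $(a+3)\eps p^2=\sigma^{2a}p^2$ pairs touch.

For $b=1,\dots,a$ in turn, apply Lemma~\ref{lem:pure} to what remains of $\mathcal P'$ and to equally many links of $\mathcal Q_b$, and keep the two anticomplete subfamilies. Before the $b$th application at least $\sigma^{b-1}p$ paths of $\mathcal P'$ remain, so the hypothesis of the lemma holds. Every linkage retains at least $\sigma^ap$ links, which completes the induction.
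\end{proof}

\subsection{Step 4. Construction of Concentric Separators}

We will grow connected sets one vertex at a time, so we need single vertices to contribute little rank. Vertices whose neighborhoods have large rank are pairwise highly connected, and large sets of such vertices are also the intermediate object in~\cite{DGM}.

\begin{lemma}\label{lem:few}
For every constant $c>0$, only $o(w)$ vertices $v$ of $G$ have $\rho(N[v])\geq cw$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there is a set $Y$ of $q=\Theta(w)$ such vertices with $2q\leq cw$. By Lemma~\ref{lem:rank}(a), for distinct $u,v\in Y$ we can fix a linkage $\mathcal P_{uv}$ of $q$ paths from $N[u]$ to $N[v]$ in $G-Y$. Sample $v_1,\dots,v_h$ from $Y$ uniformly and independently. By~\eqref{eq:sparse}, they are distinct and pairwise nonadjacent with probability $1-o(1)$. Also by~\eqref{eq:sparse}, given $v_i\neq v_j$, a third vertex $v_l$ touches $o(w)$ paths of $\mathcal P_{v_iv_j}$ in expectation. So with probability $1-o(1)$, at least half of the paths of each $\mathcal P_{v_iv_j}$ avoid the neighborhoods of all other sampled vertices. The sets $S_i=\{v_i\}$ then contradict Lemma~\ref{lem:link}.
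\end{proof}

Let $M_0$ and $\eta$ be given by Lemma~\ref{lem:levels} for $\eps=1/(2h)$. Put $M=2hM_0$ and $p=\lfloor\kappa w/(10M^2)\rfloor$. A vertex $v$ is \emph{light} if $\rho(N[v])\leq\eta p/2$. By Lemma~\ref{lem:few}, all but $o(w)$ vertices are light.

\begin{lemma}\label{lem:concentric}
There are pairwise anticomplete connected sets $S_1,\dots,S_M$ of light vertices, and witnesses $X_j$ for the sets $A_j=N[S_1\cup\dots\cup S_j]$, such that the following hold for every $j$, where $A_0=X_0=\emptyset$.
\begin{itemize}\setlength\itemsep{-0.1em}
\item[(a)] $p\leq|X_j|-|X_{j-1}|\leq2p$.
\item[(b)] $S_j\subseteq\beta(X_i)$ for all $i<j$.
\item[(c)] $S_j$ has $o(w)$ neighbors in $X_1\cup\dots\cup X_{j-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the sets with indices less than $j$ have been chosen. By (a), the union $X'$ of their witnesses has size at most $M(M+1)p\leq\kappa w/5$. By Lemma~\ref{lem:heavy}, there are at least $\kappa w/2$ disjoint heavy sets that avoid $X'$ and consist of light vertices. By~\eqref{eq:sparse}, one of them, $S$, has $o(w)$ neighbors in $X'$.

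For $i<j$, the set $S$ lies in one component of $G-X_i$. This component is $\beta(X_i)$, since otherwise $\rho(N[S])\leq|X_i|<\kappa w$. In particular, $S$ avoids $A_{j-1}$, so it is anticomplete to the earlier sets. Since $S$ is heavy, there is a minimal connected set $S_j\subseteq S$ with $\rho(A_{j-1}\cup N[S_j])\geq\rho(A_{j-1})+p$. Removing a suitable vertex leaves $S_j$ connected or empty, and this vertex is light. So subadditivity gives the upper bound in (a).
\end{proof}

\paragraph{A linkage through the separators.}
Let $X=X_1\cup\dots\cup X_M$, so that $|X|\leq w/5$. Since $W_X\subseteq\beta(X)\subseteq\beta(X_j)$, the set $X_j$ separates $A_j$ from $W_X$. No smaller set $Y$ does, because $\beta(Y)$ meets $A_j$ by the definition of the rank, and meets $W_X$ by Lemma~\ref{lem:rank}(b). Hence the largest linkage from $A_j$ to $W_X$ has exactly $|X_j|$ paths.

The sets of first vertices of linkages ending in $W_X$ are the independent sets of a matroid~\cite{Perfect}. Extending bases successively, we obtain independent sets $I_1\subseteq\dots\subseteq I_M$ with $I_j\subseteq A_j$ and $|I_j|=|X_j|$. Let $I_0=\emptyset$. Since $I_{i-1}$ is a basis of $A_{i-1}$, we have $I_i\setminus I_{i-1}\subseteq A_i\setminus A_{i-1}\subseteq N[S_i]$. Fix a linkage of induced paths from $I_M$ to $W_X$, and let $\mathcal P_i$ consist of $p$ of its paths that start in $I_i\setminus I_{i-1}$.

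\begin{lemma}\label{lem:block}
For every $i$, there are fewer than $M_0$ indices $l\neq i$ such that $S_l$ touches at least $p/(2h)$ paths of $\mathcal P_i$.
\end{lemma}
\begin{proof}
The $|X_j|$ paths starting in $I_j$ all meet $X_j$. So each of them meets $X_j$ exactly once, and the remaining paths avoid $X_j$. Let $P\in\mathcal P_i$. For $j<i$, the path $P$ avoids $X_j$, so it lies in $\beta(X_j)$ and does not touch $S_j$. Thus only indices greater than $i$ matter.

For $i<j<l$, let $x$ be the vertex of $P$ in $X_j$. The part of $P$ after $x$ lies in $\beta(X_j)$, and the part before $x$ lies outside $\beta(X_j)\cup X_j$. We know that $N[S_j]$ avoids $\beta(X_j)$, and that $N[S_l]\subseteq\beta(X_j)\cup X_j$ by Lemma~\ref{lem:concentric}(b). Therefore the vertices of $P$ in $N[S_j]$ strictly precede those in $N[S_l]$, unless $x$ has a neighbor in $S_l$. By Lemma~\ref{lem:concentric}(c), all but $o(w)$ paths of $\mathcal P_i$ respect $S_{i+1},\dots,S_M$.

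A light vertex touches at most $\eta p$ paths by Lemma~\ref{lem:rank}(c), and $o(w^2)$ pairs of paths touch by~\eqref{eq:sparse}. So $M_0$ indices as in the statement would contradict Lemma~\ref{lem:levels}.
\end{proof}

\paragraph{Completing the proof.}
Draw an arc from $i$ to $l\neq i$ if $S_l$ touches at least $p/(2h)$ paths of $\mathcal P_i$. By Lemma~\ref{lem:block}, all outdegrees are less than $M_0$. The underlying graph is thus $2M_0$-colorable, and it has an independent set $J$ of size $h$. For $i\in J$, let $\mathcal P_i'$ consist of the paths of $\mathcal P_i$ that touch no $S_l$ with $l\in J\setminus\{i\}$. Then $|\mathcal P_i'|\geq p/2$.

Consider distinct $i,j\in J$ and a set $Y$ of fewer than $p/4$ vertices. At most $|Y|$ paths of $\mathcal P_i'$ meet $Y$, and by Lemma~\ref{lem:rank}(b) at most $|Y|$ of them end outside $\beta(X\cup Y)$. So some path of $\mathcal P_i'$ avoids $Y$ and ends in $\beta(X\cup Y)$, and the same holds for $\mathcal P_j'$. The set $\beta(X\cup Y)$ is connected and avoids $A_M\cup Y$. Hence some $N[S_i]$--$N[S_j]$ path avoids both $Y$ and $N[S_l]$ for all $l\in J\setminus\{i,j\}$. By Menger's theorem, there are at least $p/4$ disjoint $N[S_i]$--$N[S_j]$ paths avoiding these neighborhoods. This contradicts Lemma~\ref{lem:link}, so the standing assumption is false. We have proved the following.

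\begin{theorem}\label{thm:main}
For every planar graph $H$ there is a constant $c_H$ such that every $H$-induced-minor-free graph $G$ satisfies
\[
\had(G)-1\leq\tw(G)\leq c_H\cdot\had(G).
\]
\end{theorem}

\section{Applications}\label{sec:app}

\paragraph{Structural applications.}
Campbell et al.~\cite{Campbell} proved that every $(\tw,\had)$-bounded hereditary class excludes a planar graph as an induced minor. Their conjecture therefore follows from Theorem~\ref{thm:main}.

\begin{corollary}
Every $(\tw,\had)$-bounded hereditary class is linearly $(\tw,\had)$-bounded.
\end{corollary}

A class is \emph{vertex-minor-closed} if it is closed under deleting vertices and under complementing the subgraph induced by the neighbors of a vertex. It is \emph{proper} if it omits some graph. Every such class excludes a planar induced minor~\cite{Campbell}. Thus the linear bound of~\cite{Campbell} for low-rank perturbations of circle graphs extends as follows.

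\begin{corollary}
Every proper vertex-minor-closed class is linearly $(\tw,\had)$-bounded.
\end{corollary}

\paragraph{Algorithmic applications.}
\textsc{Independent Set} remains NP-hard when a suitable planar induced minor is excluded~\cite{BC}. Theorem~\ref{thm:main} gives algorithms for such classes that are single-exponential in the Hadwiger number.

\begin{corollary}
Fix a planar graph $H$. On $H$-induced-minor-free graphs with $n$ vertices and Hadwiger number $t$, the problems \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set} and \textsc{Hamiltonian Cycle} can be solved in $2^{O(t)}n^{O(1)}$ time. Within the same time, $t$ can be approximated to a constant factor.
\end{corollary}
\begin{proof}
Korhonen's algorithm~\cite{KorhonenApprox} finds a tree decomposition of width at most $2\tw(G)+1$ in $2^{O(\tw(G))}n$ time. By Theorem~\ref{thm:main}, its width plus one is $\Theta(t)$. The four problems can be solved in $2^{O(k)}n^{O(1)}$ time on a tree decomposition of width $k$~\cite[Chapters 7 and 11]{Cygan}.
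\end{proof}

\begin{thebibliography}{99}

\bibitem{AOX}
S.~An, E.~Oh, and J.~Xue.
Sparse outerstring graphs have logarithmic treewidth.
arXiv:2406.17424, 2024.

\bibitem{BC}
\'E.~Bonnet and Y.~Chang.
Max Independent Set remains NP-hard when excluding a planar induced minor (and more).
arXiv:2609.11285, 2026.

\bibitem{Campbell}
R.~Campbell, J.~Davies, M.~Distel, B.~Frederickson, J.~P. Gollin, K.~Hendrey, R.~Hickingbotham, S.~Wiederrecht, D.~R. Wood, and L.~Yepremyan.
Treewidth, Hadwiger number, and induced minors.
arXiv:2410.19295, 2024.

\bibitem{CSSS}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
Pure pairs. II. Excluding all subdivisions of a graph.
\emph{Combinatorica}, 41:379--405, 2021.

\bibitem{CT}
J.~Chuzhoy and Z.~Tan.
Towards tight(er) bounds for the Excluded Grid Theorem.
\emph{Journal of Combinatorial Theory, Series B}, 146:219--265, 2021.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
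\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DGM}
C.~Dallard, J.~P. Gollin, and A.~Munaro.
Treewidth versus Hadwiger number: Graph classes with dominated balanced separators are quasi-linearly treewidth-Hadwiger bounded.
arXiv:2611.14070, 2026.

\bibitem{DRSW}
J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson, and B.~Walczak.
Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs.
arXiv:2610.23792, 2026.

\bibitem{DJGT}
R.~Diestel, T.~R. Jensen, K.~Yu. Gorbunov, and C.~Thomassen.
Highly connected sets and the excluded grid theorem.
\emph{Journal of Combinatorial Theory, Series B}, 75:61--73, 1999.

\bibitem{FS}
J.~Fox and B.~Sudakov.
Dependent random choice.
\emph{Random Structures \& Algorithms}, 38:68--99, 2011.

\bibitem{HIMiW}
R.~Hickingbotham, F.~Illingworth, P.~Micek, and B.~Walczak.
Asymptotic dimension of graphs excluding an induced or fat minor.
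arXiv:2610.22495, 2026.

\bibitem{HIMW}
R.~Hickingbotham, F.~Illingworth, B.~Mohar, and D.~R. Wood.
Treewidth, circle graphs, and circular drawings.
\emph{SIAM Journal on Discrete Mathematics}, 38:965--987, 2024.

\bibitem{KorhonenApprox}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{Proceedings of the 62nd IEEE Symposium on Foundations of Computer Science (FOCS 2021)}.

\bibitem{KorhonenGrid}
T.~Korhonen.
Grid induced minor theorem for graphs of small degree.
\emph{Journal of Combinatorial Theory, Series B}, 160:206--214, 2023.

\bibitem{KL}
T.~Korhonen and D.~Lokshtanov.
Induced-minor-free graphs: Separators, subexponential algorithms, and improved hardness of recognition.
In \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA 2024)}.

\bibitem{Kostochka}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
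\emph{Combinatorica}, 4:307--316, 1984.

\bibitem{Mader}
W.~Mader.
Homomorphies\"atze f\"ur Graphen.
\emph{Mathematische Annalen}, 178:154--168, 1968.

\bibitem{Perfect}
H.~Perfect.
Applications of Menger's graph theorem.
\emph{Journal of Mathematical Analysis and Applications}, 22:96--111, 1968.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B}, 41:92--114, 1986.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas.
Quickly excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B}, 62:323--348, 1994.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 58:22--33, 1993.

\bibitem{Thomason}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 95:261--265, 1984.

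\end{thebibliography}

\end{document}
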